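\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarksdepth=2]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ind}{\mathds{1}}
\newcommand{\pr}{\mathds{P}}
\newcommand{\ex}{\mathds{E}}
\newcommand{\C}{\mathds{C}}
\newcommand{\R}{\mathds{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lévy processes and stable limits\ldots]{Lévy processes and stable limits are determined \\ by their trace on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the law of a Lévy process is determined by the restrictions of its one-dimensional distributions to an arbitrarily small neighbourhood of the origin, unless the process is monotone or equal to the sum of its jumps. Neither exception can be removed. We also prove that if the distribution functions of normalised sums of i.i.d.\ random variables converge on some interval to a function with at least three values, then they converge everywhere to a stable law. In particular, the central limit theorem holds on the whole line as soon as it holds on one interval. Both results rest on quasi-analyticity, in space for processes of unbounded variation and in time for the others.
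\end{abstract}

\maketitle

\section{Introduction and main results}

This article concerns two uniqueness problems for sums of independent random variables which are usually posed on a half-line. We show that in both of them an arbitrarily short interval is enough. Our starting point is the following result of Kwaśnicki. It settled a conjecture of Chaumont and Doney~\cite{cd}, which originated in Vigon's thesis~\cite{v} as a question about Lévy processes.

\begin{theorem}[Theorem~1 in~\cite{k}]
\label{thm:half}
Let $S_n$ and $S'_n$ be random walks, with $\pr(S_1 > 0) > 0$. If the laws of $S_n$ and $S'_n$ agree on $(0, \infty)$ for $n = 1, 2, \ldots$\,, then the two walks have the same law.
\end{theorem}

All processes in this article are real-valued and start at $0$. We call a Lévy process \emph{driftless} if it has bounded variation and is equal to the sum of its jumps. Thus a Lévy process is not driftless precisely when it has unbounded variation, or bounded variation and a non-zero drift.

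\begin{theorem}
\label{thm:levy}
Let $X_t$ be a Lévy process which is neither monotone nor driftless, and let $\eps > 0$. If $Y_t$ is any Lévy process such that the laws of $X_t$ and $Y_t$ agree on $(-\eps, \eps)$ for all $t > 0$, then the two processes have the same law. If $X_t$ has unbounded variation, it is enough to assume agreement along a sequence of times tending to $0$.
\end{theorem}

There is no condition on the large jumps, although they take place out of sight. In particular, a process as in Theorem~\ref{thm:levy} is determined by either of the following:
\begin{itemize}
\item The laws of the clipped variables $\max(-\eps, \min(X_t, \eps))$ for $t > 0$.
\item The restrictions to $(-\eps, \eps)$ of its $q$-potential measures for $q > 0$.
\end{itemize}
Applying the theorem to $X_t - v t$, we also see that \emph{every} Lévy process with jumps of both signs is determined by its trace on the moving interval $(v t - \eps, v t + \eps)$, for all velocities $v$ with at most one exception.

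Theorem~\ref{thm:levy} has no analogue for random walks. In Section~\ref{sec:ex} we construct two different walks whose laws at time $n$ agree on $(-n, n)$ for every $n$. Nevertheless, the limiting behaviour of a random walk can always be read from an interval.

\begin{theorem}
\label{thm:limit}
Let $S_n$ be a random walk, and let $a_n > 0$ and $b_n \in \R$. Let $G$ be a right-continuous non-decreasing function on an open interval $I$ which takes at least three values. Suppose that
\begin{equation}
\label{eq:conv}
 \lim_{n \to \infty} \pr(S_n \le a_n x + b_n) = G(x)
\end{equation}
at every continuity point $x \in I$ of $G$. Then $(S_n - b_n) / a_n$ converges in distribution to a non-degenerate stable law, which is the only stable law whose distribution function is equal to $G$ on $I$.
\end{theorem}

Nothing is assumed about the steps of the walk or about the normalising constants. For example, if~\eqref{eq:conv} holds with the normal distribution function for all $x$ in some interval, however short, then it holds for all real $x$.

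Section~\ref{sec:ex} shows that neither of the two excluded classes can be admitted in Theorem~\ref{thm:levy}, that $(-\eps, \eps)$ cannot be replaced there by $(-\eps, 0)$, and that two values are not enough in Theorem~\ref{thm:limit}. We do not decide which individual driftless processes are determined by their trace on an interval.

Questions of this type go back to Kolmogorov, who asked whether an infinitely divisible law which agrees with the normal law on a half-line must be normal. Rossberg~\cite{r74} proved that it must, and Ibragimov~\cite{i} extended this to other laws with a light tail. Rossberg and Siegel~\cite{rs} showed that convergence of normalised i.i.d.\ sums to the normal law on a half-line implies convergence everywhere, and other limits on a half-line were treated in~\cite{r79}. This subject, known as \emph{restricted convergence}, is surveyed in~\cite{r94}. For maxima in place of sums, continuation of convergence from an interval is due to Gnedenko and Senusi-Bereksi~\cite{gs}. For sums, we are not aware of an earlier result that covers a bounded interval without further assumptions, even when the limit is normal. Unique continuation for the generators and resolvents of Lévy processes was recently studied by Berger and Schilling~\cite{bs}. It often fails for these operators, whereas Lemma~\ref{lem:space} below gives it for the transition operators whenever the variation is unbounded.

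A bounded interval gives no holomorphic extension to a half-plane, on which the proof of Theorem~\ref{thm:half} depends. We use a dichotomy instead. If a Lévy process has unbounded variation, its transition operators propagate vanishing in space (Lemma~\ref{lem:space}). If it has bounded variation, then, once the drift is removed, they propagate vanishing in time (Lemma~\ref{lem:time}). In the second case a non-zero drift sweeps the interval across a half-line, and Theorem~\ref{thm:half} applies. For Theorem~\ref{thm:limit} we show that every subsequential limit satisfies a transport equation on a moving interval, and we extend this equation by the same two lemmas. The proof of Lemma~\ref{lem:space} follows the pattern of the gap theorems of Levinson, Beurling and de~Branges (see~\cite{ko}), with multipliers built from the Lévy measure. Lemma~\ref{lem:time} uses the cut-off functions of Ehrenpreis (see~\cite{h}).

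\section{Proofs}

We write $\hat\mu(z) = \int e^{i z x} \mu(dx)$ for the Fourier transform, $\|\cdot\|$ for the supremum norm, and $C_b^\infty$ for the class of smooth functions which are bounded together with all their derivatives. The pairing of a distribution with a test function is denoted by $\pair{\cdot}{\cdot}$.

For a Lévy process $X_t$ we denote by $\mu_t$ the law of $X_t$, by $\Pi$ the Lévy measure, and by $L$ the generator. For $\ph \in C_b^\infty$ the function $t \mapsto \ex \ph(X_t)$ is smooth on $[0, \infty)$, with $k$-th derivative $\ex L^k \ph(X_t)$. The distribution $\Lambda$ defined by $\pair{\Lambda}{\ph} = L \ph(0)$ satisfies $\hat\mu_t = \exp(t \hat\Lambda)$. It is the sum of a compactly supported distribution and a finite measure, and it is compactly supported if the jumps are bounded. Recall that $X_t$ has unbounded variation if and only if it has a Gaussian component or $\int_{[-1, 1]} |y| \, \Pi(dy) = \infty$. We refer to~\cite{s} for these facts.

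\begin{lemma}
\label{lem:space}
Let $Z_t$ be a Lévy process of unbounded variation with jumps bounded by~$1$, and let $\rho$ be the law of $Z_t$ for some $t > 0$. If $h$ is a tempered distribution and $h * \rho$ vanishes on a non-empty open interval, then $h * \rho = 0$.
\end{lemma}

\begin{proof}
We may assume that $t = 1$. If $Z_t$ has a Gaussian component, then $h * \rho$ is real-analytic, so we suppose that it has none. After a translation, $h * \rho = 0$ on $(-2\ell, 2\ell)$ for some $\ell > 0$. It suffices to prove that $u = (h * \chi) * (\rho * \chi)$ is zero for every $\chi \in C_c^\infty((-\ell/2, \ell/2))$. Note that $u = 0$ on $(-\ell, \ell)$, and that $h * \chi$ is a function of at most polynomial growth.

For $j \ge 0$, let $\Pi_j$ be the restriction of the Lévy measure of $Z_t$ to $\{2^{-j - 1} < |y| \le 2^{-j}\}$, let $\lambda_j$ be its mass, and put
\[
 \omega_j(z) = \int (1 - \cos(y z)) \, \Pi_j(dy) , \qquad \tau_j = \int (\cosh y - 1) \, \Pi_j(dy) .
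\]
Then $\sum_j 2^{-j} \lambda_j = \infty$, $\sum_j \tau_j < \infty$ and $4^{-j} \lambda_j \to 0$. Fix $j_0$ such that $\tau_j \le 1$, $\lambda_j \le 4^j$ and $2^{-j} \le \ell / 2$ for $j \ge j_0$.

Let $0 < \theta \le \tfrac14$. Since $\sum_j 2^{-j} \lfloor \theta \lambda_j \rfloor = \infty$, there are a finite set $J$ of indices $j \ge j_0$ and integers $1 \le n_j \le \theta \lambda_j$, $j \in J$, such that
\begin{equation}
\label{eq:type}
 \frac{\ell}{2} \le \sum_{j \in J} 2^{-j} n_j < \ell .
\end{equation}
The entire function
\[
 F(z) = \prod_{j \in J} \Bigl( 1 + \frac{\omega_j(z)}{e n_j} \Bigr)^{n_j}
\]
is the Fourier transform of a finite signed measure $\phi$, supported in a compact subset of $(-\ell, \ell)$ by~\eqref{eq:type}. Below, $c$ and $C$ denote positive constants which do not depend on $\theta$, $J$ or $n_j$.

Let $z = \xi + i \eta$ with $|\eta| \le 1$. Since $|1 - \cos(y z)| = \cosh(y \eta) - \cos(y \xi)$ and $\re \cos(y z) = \cos(y \xi) \cosh(y \eta)$, we have
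\begin{equation}
\label{eq:omega}
 |\omega_j(z)| \le \omega_j(\xi) + \tau_j , \qquad \re \omega_j(z) \ge \omega_j(\xi) - \tau_j .
\end{equation}
Hence $\log |F(z)| \le C + e^{-1} \sum_{j \ge 0} \omega_j(\xi)$. On the other hand, by the Lévy--Khintchine formula,
\[
 \log |\hat\rho(z)| = \log \hat\rho(i \eta) - \sum_{j \ge 0} \int e^{-\eta y} (1 - \cos(y \xi)) \, \Pi_j(dy) \le C - e^{-1} \sum_{j \ge 0} \omega_j(\xi) .
\]
Thus $|F \hat\rho| \le C$ in the strip $|\im z| \le 1$. Shifting the contour in the inversion formula, we obtain $|\phi * \rho * \chi(x)| \le C e^{-|x|}$. Consequently $|\phi * u(x)| \le C (1 + |x|)^k$, where $k$ depends only on $h$.

Let $u_+ = u \ind_{(0, \infty)}$. Since $u = 0$ on $(-\ell, \ell)$ and $\phi$ is supported in $(-\ell, \ell)$, we have $\phi * u_+ = (\phi * u) \ind_{(0, \infty)}$. Taking Fourier transforms at $\xi + i$, we find that $|F(\xi + i) \hat u_+(\xi + i)| \le C$. The second inequality in~\eqref{eq:omega} and Bernoulli's inequality give
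\[
 |F(\xi + i)| \ge F(\xi) \prod_{j \in J} \Bigl( 1 - \frac{\tau_j}{e n_j} \Bigr)^{n_j} \ge F(\xi) \prod_{j \ge j_0} \Bigl( 1 - \frac{\tau_j}{e} \Bigr) = c F(\xi) .
\]
Therefore
\begin{equation}
\label{eq:log}
 \int_{-\infty}^\infty \frac{\log |\hat u_+(\xi + i)|}{1 + \xi^2} \, d\xi \le C - \int_{-\infty}^\infty \frac{\log F(\xi)}{1 + \xi^2} \, d\xi .
\end{equation}

For $j \in J$ let $\xi_j = 2^j \sqrt{n_j / \lambda_j}$, so that $1 \le \xi_j \le 2^{j - 1}$. As $1 - \cos s \ge s^2 / 3$ for $|s| \le 1$, we have $\omega_j \ge n_j / 12$ on $[\xi_j, 2 \xi_j]$. All factors of $F$ are at least $1$ on $\R$, and so
\[
 \int_{-\infty}^\infty \frac{\log F(\xi)}{1 + \xi^2} \, d\xi \ge c \sum_{j \in J} \frac{n_j}{\xi_j} = c \sum_{j \in J} 2^{-j} \sqrt{n_j \lambda_j} \ge \frac{c}{\sqrt{\theta}} \sum_{j \in J} 2^{-j} n_j \ge \frac{c \ell}{2 \sqrt{\theta}} \, .
\]
Letting $\theta \to 0$, we see that the left-hand side of~\eqref{eq:log} is $-\infty$. But $\hat u_+$ is bounded and holomorphic in the half-plane $\im z \ge 1$, and for such a function the logarithmic integral is finite unless the function is zero (Chapter~II in~\cite{g}). Hence $u_+ = 0$. By symmetry, $u$ also vanishes on $(-\infty, 0)$.
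\end{proof}

We call a sequence of functions $\ph_N \in C_b^\infty$, $N = 1, 2, \ldots$\,, \emph{tame} if there is a constant $M$ such that
\[
 \|\ph_N^{(k)}\| \le M (M N)^k \qquad \text{for $0 \le k \le N$.}
\]
Given $r > 0$, let $\beta_N$ be the $N$-fold convolution of the uniform distribution on $[-r / N, r / N]$. It is supported in $[-r, r]$. For $\ph \in C_b^\infty$ we have $\|(\ph * \beta_N)^{(k)}\| \le \|\ph\| (N / r)^k$ when $k \le N$. So the sequence $\ph * \beta_N$ is tame, and it converges uniformly to $\ph$ by the law of large numbers. If $\ph$ has compact support, then $x \cdot (\ph * \beta_N)(x)$ is also tame, by the Leibniz rule.

\begin{lemma}
\label{lem:time}
Let $X_t^1, \ldots, X_t^m$ be driftless Lévy processes, let $\ph_N^1, \ldots, \ph_N^m$ be tame sequences, and let $P$ be a polynomial. Put
\[
 g_N(t) = P\bigl(\ex \ph_N^1(X_t^1), \ldots, \ex \ph_N^m(X_t^m)\bigr) .
\]
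If all the functions $g_N$ vanish in a common neighbourhood of some $t_0 > 0$, then $g_N(t) \to 0$ as $N \to \infty$ for every $t > 0$.
\end{lemma}

\begin{proof}
The generator of a driftless process is $L \ph(x) = \int (\ph(x + y) - \ph(x)) \Pi(dy)$. Given $\delta > 0$, we separate the small jumps from the others and write $L = L_1 + L_2$, where $\|L_1 \ph\| \le \delta \|\ph'\|$ and $\|L_2 \ph\| \le C_\delta \|\ph\|$. These operators commute with each other and with differentiation. By the binomial formula, for a tame sequence we have
\[
 \Bigl| \frac{d^k}{dt^k} \, \ex \ph_N(X_t) \Bigr| \le \|L^k \ph_N\| \le M (\delta M N + C_\delta)^k \qquad \text{for $0 \le k \le N$.}
\]
We may use the same $M$ and $C_\delta$ for all $m$ processes. If $q$ is the degree of $P$, the Leibniz rule gives $|g_N^{(N)}| \le C q^N (\delta M N + C_\delta)^N$ on $[0, \infty)$. By Taylor's formula at $t_0$ and the inequality $N! \ge (N / e)^N$,
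\[
 |g_N(t)| \le C \bigl( e q \, |t - t_0| \, (\delta M + C_\delta / N) \bigr)^N .
\]
This tends to zero if $\delta$ is chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
We may assume that $\eps \le 1$. Let $\mu_t$ and $\nu_t$ be the laws of $X_t$ and $Y_t$. Letting $t \to 0$ in $t^{-1} (\ex \chi(X_t) - \chi(0))$, we see that the two generators give the same value $L \chi(0)$ for every $\chi \in C_c^\infty((-\eps, \eps))$. Taking $\chi$ which vanish near $0$, we find that the Lévy measures agree on $(-\eps, \eps)$. If both generators are written with the cut-off $\ind_{(-\eps, \eps)}$, the remaining terms are multiples of $\chi''(0)$, $\chi'(0)$ and $\chi(0)$, and so the Gaussian and the linear coefficients agree as well. Thus
\[
 \mu_t = \rho_t * \sigma_t , \qquad \nu_t = \rho_t * \sigma'_t ,
\]
where $\rho_t$ is the law of a Lévy process $Z_t$ with jumps bounded by $\eps$, and $\sigma_t$, $\sigma'_t$ are compound Poisson laws.

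If $X_t$ has unbounded variation, then so does $Z_t$. Fix one $t$ for which $\mu_t$ and $\nu_t$ agree on $(-\eps, \eps)$. Lemma~\ref{lem:space} with $h = \sigma_t - \sigma'_t$ gives $\mu_t = \nu_t$, and hence the two processes have the same law. This argument uses only a sequence of times tending to $0$.

Otherwise both processes have bounded variation and the same non-zero drift. Changing signs if necessary, we assume that the drift is $-v$ with $v > 0$. Since $X_t$ is not monotone, it has positive jumps. The processes $\tilde X_t = X_t + v t$ and $\tilde Y_t = Y_t + v t$ are driftless, and their laws at time $t$ agree on $(v t - \eps, v t + \eps)$.

Let $x_0 > 0$, let $\chi$ be a test function supported in $(x_0 - \eps / 4, x_0 + \eps / 4)$, and define $\beta_N$ with $r = \eps / 4$. Then
\[
 \ex (\chi * \beta_N)(\tilde X_t) - \ex (\chi * \beta_N)(\tilde Y_t) = 0
\]
for all $N$ whenever $|v t - x_0| < \eps / 2$. By Lemma~\ref{lem:time}, $\ex \chi(\tilde X_t) = \ex \chi(\tilde Y_t)$ for every $t > 0$. Since $x_0$ and $\chi$ are arbitrary, the laws of $\tilde X_t$ and $\tilde Y_t$ agree on $(0, \infty)$ for every $t > 0$. Moreover $\pr(\tilde X_1 > 0) > 0$, because $\tilde X_t$ has positive jumps. Theorem~\ref{thm:half} now shows that $\tilde X_1$ and $\tilde Y_1$ have the same law.
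\end{proof}

We turn to Theorem~\ref{thm:limit}, and we begin by normalising $G$. Let $g_0 < g_1 < g_2$ be three values of $G$. Choose $p_0 \in (g_0, g_1)$ and $p_1 \in (g_1, g_2)$ to be continuity points of the generalised inverse of $G$. The values of this inverse at $p_0$ and $p_1$ are distinct points of $I$, and an affine change of variable moves them to $0$ and $1$. From now on we therefore assume that $[0, 1] \subset I$, $0 < p_0 < p_1 < 1$, and that for $k = 0, 1$ and $x \in I$,
\begin{equation}
\label{eq:levels}
 G(x) < p_k \quad \text{if $x < k$,} \qquad G(x) > p_k \quad \text{if $x > k$.}
\end{equation}

\begin{lemma}
\label{lem:self}
Let $X_t$ be a Lévy process. Suppose that for every $t > 0$ there are $a(t) > 0$ and $b(t) \in \R$ such that
\begin{equation}
\label{eq:self}
 \pr(X_t \le a(t) x + b(t)) = G(x) \qquad \text{for $x \in I$.}
\end{equation}
Then $X_1$ has a non-degenerate stable law.
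\end{lemma}

\begin{proof}
\emph{Step 1: a transport equation on a moving interval.}
By~\eqref{eq:levels}, $b(t)$ is the unique $p_0$-quantile and $b(t) + a(t)$ is the unique $p_1$-quantile of $\mu_t$. Hence $a$ and $b$ are continuous on $(0, \infty)$ and tend to $0$ as $t \to 0$. The two quantiles are distinct for all $t$. So $X_t$ is not a compound Poisson process with drift, for otherwise $\mu_t$ would have an atom of mass close to $1$ for small $t$. It follows that $\mu_t$ has no atoms (Theorem~27.4 in~\cite{s}). In particular $G$ is continuous, and
\[
 \mu_t(W_t) = p_1 - p_0 , \qquad \text{where $W_t = (b(t), b(t) + a(t))$.}
\]

Let $U_t(x) = \pr(X_t > x)$. For a test function $\chi$ we write $\Phi(y) = \int_{-\infty}^y \chi(x) dx$, so that $\pair{U_t}{\chi} = \ex \Phi(X_t)$. Thus $U_t$ is a smooth function of $t \in [0, \infty)$ with values in distributions. Its derivative $\dot U_t$ is given by $\pair{\dot U_t}{\chi} = \ex L \Phi(X_t)$.

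Fix $s > 0$ and $\chi \in C_c^\infty(W_s)$. By~\eqref{eq:self}, for $t$ close to $s$ we have $\pair{U_t}{\chi} = H_\chi(a(t), b(t))$, where
\[
 H_\chi(a, b) = \int_0^1 (1 - G(y)) \, \chi(a y + b) \, a \, dy
\]
is a smooth function. Integration by parts shows that at the point $(a, b) = (a(s), b(s))$,
\[
 \partial_b H_\chi = \pair{\mu_s}{\chi} , \qquad \partial_a H_\chi = \pair{\mu_s}{a^{-1} (x - b) \chi} .
\]
The measures $\mu_s$ and $x \mu_s$ are linearly independent on $W_s$. So for suitable $\chi_1$ and $\chi_2$ the map $(H_{\chi_1}, H_{\chi_2})$ is a diffeomorphism near $(a(s), b(s))$. It follows that $a(t)$ and $b(t)$ are smooth. By the chain rule, with $A = a' / a$ and $B = b' - a' b / a$,
\begin{equation}
\label{eq:pde}
 \dot U_t = (A(t) x + B(t)) \, \mu_t
\end{equation}
on the interval $W_t$, for every $t > 0$.

\emph{Step 2: the case of unbounded variation.}
Write $\mu_t = \rho_t * \sigma_t$, where $\sigma_t$ is compound Poisson and $\rho_t$ is the law of a Lévy process $Z_t$ with jumps bounded by $1$. Let $\Lambda$ and $\Lambda_Z$ be the distributions which represent the generators of $X_t$ and $Z_t$. Differentiating $\hat\rho_t = \exp(t \hat\Lambda_Z)$, we get $x \rho_t = t (x \Lambda_Z) * \rho_t$. Hence
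\[
 \dot U_t = \bigl( \ind_{(-\infty, 0)} * \Lambda * \sigma_t \bigr) * \rho_t , \qquad x \mu_t = \bigl( x \sigma_t + t (x \Lambda_Z) * \sigma_t \bigr) * \rho_t .
\]
The difference of the two sides of~\eqref{eq:pde} is thus of the form $h * \rho_t$ with $h$ tempered. By Lemma~\ref{lem:space}, \eqref{eq:pde} holds on all of $\R$. Since $\partial_x U_t = -\mu_t$, this says that the distribution $y \mapsto U_t(a(t) y + b(t))$ does not depend on $t$. All the laws $\mu_t$ are therefore affine images of $\mu_1$, and so $\mu_1$ is stable.

\emph{Step 3: the case of bounded variation; extension of the equation.}
Subtracting the drift only changes $b(t)$, so from now on we assume that $X_t$ is driftless. By Step~1, $\Pi$ is infinite. The support of $\mu_t$ is then $\R$, $[0, \infty)$ or $(-\infty, 0]$, according to the signs of the jumps, and it does not depend on $t$ (Theorem~24.10 in~\cite{s}). Let
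\[
 \Omega = \bigcup_{s > 0} W_s .
\]
This is an open interval, with $0$ in its closure. It is unbounded, because $\mu_s(\Omega) \ge p_1 - p_0$ for all $s$, while the mass that $\mu_s$ gives to any bounded set tends to $0$ as $s \to \infty$. Each $W_s$ lies between two quantiles of $\mu_s$, so $\Omega$ is contained in the common support. Consequently, for every $t > 0$, the measures $\mu_t$ and $x \mu_t$ are linearly independent on every non-empty open subset of $\Omega$.

We claim that~\eqref{eq:pde} holds on $\Omega$ for every $t > 0$. Fix $s > 0$ and $\chi_1, \chi_2, \chi_3 \in C_c^\infty(W_s)$. Choose $r$ so small that all functions $\chi_{j, N} = \chi_j * \beta_N$ are supported in one compact subset of $W_s$. This compact set lies in $W_t$ for $t$ close to $s$. By Step~1, for such $t$ and for all $N$, the $3 \times 3$ determinant with rows
\[
 \bigl( \pair{\dot U_t}{\chi_{j, N}} , \ \pair{\mu_t}{\chi_{j, N}} , \ \pair{\mu_t}{x \chi_{j, N}} \bigr) , \qquad j = 1, 2, 3,
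\]
is zero. Its entries are of the form $\ex \ph_N(X_t)$, where $\ph_N$ is one of the tame sequences $(L \Phi_j) * \beta_N$, $\chi_{j, N}$ and $x \chi_{j, N}$. By Lemma~\ref{lem:time}, the determinant formed with $\chi_j$ in place of $\chi_{j, N}$ is zero for every $t > 0$.

Hence $\dot U_t$, $\mu_t$ and $x \mu_t$ are linearly dependent on $W_s$, for all $s, t > 0$. So there is a unique affine function $l_{s, t}$ such that $\dot U_t = l_{s, t} \mu_t$ on $W_s$. If $W_s$ and $W_{s'}$ intersect, then $l_{s, t} = l_{s', t}$. Thus $l_{s, t}$ is locally constant in $s$, and therefore equal to $l_{t, t}(x) = A(t) x + B(t)$. The claim follows.

\emph{Step 4: the jumps of one sign.}
The situation is symmetric under the change of $X_t$ to $-X_t$, so we may assume that $W_s$ meets $(0, \infty)$ for arbitrarily small $s$. For these $s$,
\[
 1 - p_1 \le \pr(X_s > 0) \le s \, \Pi((0, \infty)) .
\]
Hence $\Pi((0, \infty)) = \infty$. Moreover, $\Omega$ contains $(0, \delta)$ for some $\delta > 0$.

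Define distributions $T$ and $R$ by $\pair{T}{\chi} = L \Phi(0)$ and $\pair{R}{\chi} = L^2 \Phi(0)$. Thus $T(x) = \Pi((x, \infty))$ for $x > 0$, $T(x) = -\Pi((-\infty, x])$ for $x < 0$, and $T' = -\Pi$ away from $0$. On $\R \setminus \{0\}$, both $\dot U_t$ and $t^{-1} \mu_t$ are smooth functions of $t \in [0, \infty)$, and as $t \to 0$,
\[
 \dot U_t = T + t R + O(t^2) , \qquad t^{-1} \mu_t = \Pi - \tfrac{1}{2} t R' + O(t^2) .
\]
Since $\Pi$ is infinite on $(0, \delta)$, the measures $\Pi$ and $x \Pi$ are linearly independent there. We test~\eqref{eq:pde} against two suitable functions supported in $(0, \delta)$ and solve for $t A(t)$ and $t B(t)$ by Cramer's rule. This gives
\[
 t A(t) = A_0 + A_1 t + O(t^2) , \qquad t B(t) = B_0 + B_1 t + O(t^2) .
\]
Comparing coefficients in~\eqref{eq:pde}, we find that on $\Omega \setminus \{0\}$,
\begin{align}
\label{eq:first}
 T & = -(A_0 x + B_0) T' , \\
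\label{eq:second}
 R & = (A_1 x + B_1) \Pi - \tfrac{1}{2} (A_0 x + B_0) R' .
\end{align}
If $B_0 \ne 0$, then~\eqref{eq:first} implies that $T$ is bounded in a right neighbourhood of $0$, which is false. So $B_0 = 0$ and $A_0 \ne 0$. With $\alpha = 1 / A_0$, we obtain $T(x) = c_+ x^{-\alpha}$ on $\Omega \cap (0, \infty)$ and $T(x) = -c_- |x|^{-\alpha}$ on $\Omega \cap (-\infty, 0)$, where $c_+ > 0$ and $c_- \ge 0$. Since $T$ is unbounded and integrable on $(0, \delta)$, we have $0 < \alpha < 1$.

If $\Omega$ does not contain $(0, \infty)$, then, being unbounded, it contains $(-\infty, 0)$. In that case $X_t$ has negative jumps, so $c_- > 0$, and we replace $X_t$ by $-X_t$. In either case we may now assume that on all of $(0, \infty)$ we have $T(x) = c x^{-\alpha}$ with $c > 0$, and that~\eqref{eq:second} holds there with $A_0 = 1 / \alpha$ and $B_0 = 0$.

\emph{Step 5: the jumps of the other sign.}
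Equation~\eqref{eq:second} now reads
\[
 R + \frac{x}{2 \alpha} \, R' = c \alpha (A_1 x^{-\alpha} + B_1 x^{-\alpha - 1}) \qquad \text{on $(0, \infty)$.}
\]
Since $\alpha \ne 1$, every solution is a linear combination of $x^{-2 \alpha}$, $x^{-\alpha}$ and $x^{-\alpha - 1}$.

We can also compute $R$ directly. Split $L = L_+ + L_-$ according to the sign of the jump, and let $\chi \in C_c^\infty((0, \infty))$. Then $L_-^2 \Phi(0) = 0$, because $\Phi = 0$ on $(-\infty, 0]$. By scaling, the distribution $\chi \mapsto L_+^2 \Phi(0)$ is a multiple of $x^{-2 \alpha}$. Finally,
\[
 L_- L_+ \Phi(0) = L_+ L_- \Phi(0) = \int_0^\infty c x^{-\alpha} L_- \chi(x) \, dx = -c \int_0^\infty K(x) \chi(x) \, dx ,
\]
where, with $\phi(s) = \int_{(-\infty, 0)} (1 - e^{-s |y|}) \Pi(dy)$,
\[
 K(x) = \int_{(-\infty, 0)} \bigl( x^{-\alpha} - (x + |y|)^{-\alpha} \bigr) \, \Pi(dy) = \frac{1}{\Gamma(\alpha)} \int_0^\infty e^{-x s} s^{\alpha - 1} \phi(s) \, ds .
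\]
Thus $K$ is also a linear combination of $x^{-2 \alpha}$, $x^{-\alpha}$ and $x^{-\alpha - 1}$. By the uniqueness of the Laplace transform, $\phi(s) = k_1 s^\alpha + k_2 + k_3 s$. Since $\phi(0^+) = 0$ and $\phi(s) = o(s)$ as $s \to \infty$, we have $k_2 = k_3 = 0$. So $\Pi$ is a multiple of $|y|^{-1 - \alpha} dy$ on each half-line, and $X_t$ is $\alpha$-stable.
\end{proof}

Unique determination of stable laws by a part of their distribution function was studied by Rossberg and Jesiak~\cite{rj}. We include a proof of the version that we need.

\begin{lemma}
\label{lem:stable}
If the distribution functions $F$ and $\tilde F$ of two non-degenerate stable laws are equal and non-constant on an open interval, then $F = \tilde F$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\tilde\alpha$ be the indices. If $\alpha \ge 1$, the characteristic function decays at least exponentially, and $F$ is real-analytic on $\R$. This settles the case $\alpha, \tilde\alpha \ge 1$, so we suppose that $\alpha < 1$. Then the first law is a strictly stable law shifted by some $d \in \R$. By the series expansion of stable densities (Section~XVII.6 in~\cite{f}), $1 - F(x) = E((x - d)^{-\alpha})$ for $x > d$, with an entire function $E$, and a similar formula holds for $x < d$. If $\tilde\alpha < 1$, we define $\tilde d$ in the same way. Shrinking the interval and reflecting both laws if necessary, we assume that the interval lies in $(d, \infty)$, that it does not contain $\tilde d$, and that $F$ is still non-constant on it. Then $E$ is not constant.

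The function $F$ extends holomorphically from $(d, \infty)$ to the half-plane $\re z > d$. This extension cannot be continued to a function $f$ holomorphic near $d$. Indeed, we would then have $E(e^{-\alpha \zeta}) = 1 - f(d + e^\zeta)$ for all $\zeta$ with sufficiently negative real part, and so $E$ would be bounded. On the other hand, $\tilde F$ can be continued from our interval along $\R$ if $\tilde\alpha \ge 1$, and along every path in $\C \setminus \{\tilde d\}$ if $\tilde\alpha < 1$. We conclude that $\tilde\alpha < 1$ and $\tilde d = d$, and hence that $F = \tilde F$ on $(d, \infty)$.

Both laws charge $(d, \infty)$, so their right tails are asymptotic to positive multiples of $x^{-\alpha}$ and $x^{-\tilde\alpha}$. Therefore $\alpha = \tilde\alpha$. By scaling, all convolution powers of the two strictly stable laws agree on $(0, \infty)$, and Theorem~\ref{thm:half} shows that these laws are equal.
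\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Shifting the steps and adjusting $b_n$, we may assume that $0$ is a median of $S_1$. Let $F_n(x) = \pr(S_n \le a_n x + b_n)$ and $\eta = \tfrac{1}{10}$. By~\eqref{eq:conv} and~\eqref{eq:levels}, there is $\kappa > 0$ such that for large $n$,
\begin{equation}
\label{eq:kappa}
 F_n(k - \eta) \le p_k - \kappa , \qquad F_n(k + \eta) \ge p_k + \kappa \qquad \text{for $k = 0, 1$.}
\end{equation}
We use Esseen's concentration inequality (Chapter~III in~\cite{p}). It states that the probability that $S_n$ lies in a given interval of length $\lambda$ is at most $C (n \, \ex \min(1, \tilde S^2 / \lambda^2))^{-1/2}$, where $\tilde S$ is the difference of two independent copies of $S_1$ and $C$ is an absolute constant. By~\eqref{eq:kappa}, some interval of length $a_n$ has probability at least $(p_1 - p_0) / 2$. Since $\pr(|S_1| \ge x) \le 2 \pr(|\tilde S| \ge x)$, there is a constant $K$ such that for large $n$,
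\begin{equation}
\label{eq:esseen}
 n \, \ex \min(1, S_1^2 / a_n^2) \le K .
\end{equation}

We first show that $a_n$ cannot change quickly. Let $c_n = \ex (S_1 \ind_{\{|S_1| \le a_n\}})$. Truncation at $a_n$, Chebyshev's inequality and~\eqref{eq:esseen} give
\[
 \pr(|S_j - j c_n| > \eta a_n) \le \frac{j K}{n \eta^2} \qquad \text{for $j \ge 0$.}
\]
Let $\delta = \kappa \eta^2 / (2 K)$, let $n$ be large, and let $n \le m \le (1 + \delta) n$. For $j = m - n$ the above probability is at most $\kappa / 2$. Since $S_m - S_n$ has the law of $S_j$, \eqref{eq:kappa} implies that every $p_k$-quantile of $S_m$ lies within $2 \eta a_n$ of $(m - n) c_n + b_n + k a_n$. By~\eqref{eq:kappa} with $m$ in place of $n$, it also lies within $\eta a_m$ of $b_m + k a_m$. Subtracting these relations for $k = 0$ and $k = 1$, we obtain $\tfrac12 \le a_m / a_n \le 2$. By iteration, for every $t > 0$ there is $M_t \ge 1$ such that for large $n$,
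\begin{equation}
\label{eq:scale}
 M_t^{-1} \le a_{\lfloor n t \rfloor} / a_n \le M_t .
\end{equation}

Next we prove tightness. Let $t$ be a positive integer. By~\eqref{eq:scale}, and by~\eqref{eq:esseen} with $n t$ in place of $n$, we have $n \, \pr(|S_1| > M_t a_n) \le K / t$ for large $n$. So, outside an event of probability $K / t$, the sum $S_n$ is unchanged if steps larger than $M_t a_n$ in absolute value are replaced by $0$. By~\eqref{eq:esseen}, the mean of the modified sum differs from $n c_n$ by at most $K M_t a_n$, and its variance is at most $K M_t^2 a_n^2$. As $t$ is arbitrary, the sequence $(S_n - n c_n) / a_n$ is tight. Together with~\eqref{eq:kappa}, this shows that $(b_n - n c_n) / a_n$ is bounded. Hence $(S_n - b_n) / a_n$ is tight.

Consider any subsequence along which $(S_n - b_n) / a_n$ converges in distribution. By Section~XVII.1 in~\cite{f}, the limit is the law of $X_1$ for some Lévy process $X_t$, and for every $t > 0$, with $m = \lfloor n t \rfloor$, the variables $(S_m - m b_n / n) / a_n$ converge in distribution to $X_t$ along the same subsequence. The variables $(S_m - b_m) / a_n$ are tight by~\eqref{eq:scale}, so the numbers $(b_m - m b_n / n) / a_n$ are bounded. Along a further subsequence, which may depend on $t$, these numbers converge to some $b(t)$, and $a_m / a_n$ converges to some $a(t) \in (0, \infty)$. Then $(S_m - b_m) / a_m$ converges in distribution to $(X_t - b(t)) / a(t)$, and~\eqref{eq:conv} implies~\eqref{eq:self}.

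By Lemma~\ref{lem:self}, every subsequential limit of $(S_n - b_n) / a_n$ is a non-degenerate stable law. Its distribution function is equal to $G$ on $I$, and by Lemma~\ref{lem:stable} there is only one such law. The whole sequence therefore converges to it.
\end{proof}

\section{Counterexamples}
\label{sec:ex}

Theorem~\ref{thm:limit} fails if $G$ is allowed to take only two values. Let $S_1$ be symmetric, with $\pr(|S_1| > x) = 1 / \log x$ for $x \ge e$, and let $a_n = e^n$, $b_n = 0$. With probability tending to $e^{-1}$, none of the first $n$ steps exceeds $a_n / n^2$ in absolute value. With probability tending to $1 - e^{-1}$, one of them exceeds in absolute value both $n a_n$ and $n^2$ times every other step. Hence $\pr(S_n \le a_n x)$ converges to $\tfrac12 (1 - e^{-1})$ for $x < 0$ and to $\tfrac12 (1 + e^{-1})$ for $x > 0$, and $S_n / a_n$ is not tight.

Theorem~\ref{thm:levy} fails for monotone processes for a simple reason: the jumps of a subordinator which exceed $\eps$ can be doubled without changing its trace on $(-\eps, \eps)$.

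The other two examples use the old device of Fourier transforms which agree on an interval (Section~XV.2 in~\cite{f}). We need a real, even Schwartz function $\gamma$ such that
\[
 \gamma = 0 \quad \text{on $[-1, 1]$,} \qquad \hat\gamma = 1 \quad \text{on $[-1, 1]$.}
\]
To construct it, take an even, non-negative, non-zero $\chi \in C_c^\infty((-1, 1))$, so that $\hat\chi > 0$ on $[-\pi / 2, \pi / 2]$. Choose a smooth, real, even, $\pi$-periodic function with mean zero which is equal to $1 / \hat\chi$ on $[-1, 1]$, and write it as $\sum_{k \ne 0} c_k e^{2 i k \xi}$. Then $\gamma(x) = \sum_{k \ne 0} c_k \chi(x - 2 k)$ has the required properties.

Let $h$ be either $x \gamma(x)$ or $\gamma'(x)$. In both cases $h$ is odd and non-zero. Put $h_+ = h \ind_{(0, \infty)}$ and $h_- = -h \ind_{(-\infty, 0)}$. These functions are mirror images of each other, they are supported in $[1, \infty)$ and $(-\infty, -1]$, and $h = h_+ - h_-$. There is an even Schwartz function $w > |h|$ such that $\hat w = 0$ outside $[-1, 1]$. Indeed, take an even Schwartz function $w_0 \ge 0$ such that $w_0 \ge 1$ on $[-1, 1]$ and $\hat w_0 = 0$ outside $[-1, 1]$, and set
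\[
 w(x) = \sum_{j = -\infty}^\infty \Bigl( 2^{-|j|} + \sup_{|y - j| \le 1} |h(y)| \Bigr) w_0(x - j) .
\]
Then $f_+ = w + h_+$ and $f_- = w + h_-$ are distinct positive Schwartz functions with the same integral $\lambda$.

First take $h(x) = x \gamma(x)$. On $[-1, 1]$ we have $\hat h_+ = \hat h_-$, and outside this interval $\hat w = 0$. Hence $\hat f_+^n - \hat f_-^n = \hat h_+^n - \hat h_-^n$ on all of $\R$, and so
\[
 f_+^{*n} - f_-^{*n} = h_+^{*n} - h_-^{*n} = 0 \qquad \text{on $(-n, n)$.}
\]
The random walks with step densities $f_+ / \lambda$ and $f_- / \lambda$ are different, and yet their laws at time $n$ agree on $(-n, n)$ for every $n$. The compound Poisson processes with Lévy densities $f_+$ and $f_-$ are not monotone, and their laws agree on $(-1, 1)$ at all times. So Theorem~\ref{thm:levy} fails for driftless processes, even when all moments are finite.

Now take $h = \gamma'$. Let $X_t - t$ and $Y_t$ be compound Poisson processes with Lévy densities $f_+$ and $f_-$, and let $\mu_t$ and $\nu_t$ be the laws of $X_t$ and $Y_t$. On $[-1, 1]$ we have $i \xi + \hat h_+(\xi) = \hat h_-(\xi)$, and the same argument gives
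\[
 \hat\mu_t(\xi) - \hat\nu_t(\xi) = e^{-\lambda t} \bigl( e^{i t \xi + t \hat h_+(\xi)} - e^{t \hat h_-(\xi)} \bigr) \qquad \text{for all $\xi \in \R$.}
\]
The two exponentials in parentheses are the Fourier transforms of signed measures carried by $[t, \infty)$ and by $(-\infty, -1] \cup \{0\}$. Therefore $\mu_t$ and $\nu_t$ agree on $(-1, 0)$ for all $t > 0$, although $X_t$ is neither monotone nor driftless. The interval in Theorem~\ref{thm:levy} thus cannot be taken on one side of the origin.

\end{document}
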